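\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=3cm]{geometry}

\newcommand{\qed}{\Box}
\newcommand{\pf}{{\flushleft \bf Proof.} }
\newcommand{\vf}{\varphi}
\newcommand{\rz}{\mathrel{\mathbf{r}}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\EL}{{\rm EL}}
\newcommand{\RDC}{{\rm RDC}}
\newcommand{\AC}{{\rm AC}}
\newcommand{\HAw}{{\rm HA}^{\omega}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}

\title{Goodman's Theorem for Analysis: \\
The Second-order Content of Bishop's Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which statements about numbers and sequences of numbers are
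provable in Bishop's set theory, as axiomatized by Palmgren's CETCS. They
are exactly the theorems of elementary intuitionistic analysis with
dependent choice. The same holds for intensional arithmetic in all finite
types with choice and dependent choice, which extends Goodman's theorem
from arithmetic to analysis. More generally, CETCS is conservative over
every first-order theory with sequences and dependent choice.
\end{abstract}

\section{Introduction}

Bishop (1967) makes free use of function sets, subsets and sets with a
defined equality. Many of his theorems, however, concern real numbers,
continuous functions and separable spaces. They can be stated by
quantifying only over natural numbers and sequences of natural numbers. We
call such sentences {\em analytic}. Which analytic sentences does Bishop's
set theory prove? Does a detour through higher sets ever give a theorem
that could not be had without them?

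Two formal systems make the question precise. One is intuitionistic
arithmetic in all finite types with the axiom of choice, $\HAw+\AC$, a
system of the kind considered by Bishop (1970). The other is the theory
CETCS of Palmgren (2012), a constructive counterpart of the Elementary
Theory of the Category of Sets, ETCS (Lawvere 1964). It has dependent
products and quotients. It also has the presentation axiom (Aczel 1978),
by which every set is the image of a set that admits choice. For the
classical theory ETCS the detour does give new theorems, among them the
consistency of second-order arithmetic.

For arithmetical sentences the constructive answer has long been known.
Goodman (1976, 1978) proved that $\HAw+\AC$, together with relativized
dependent choice RDC, is conservative over Heyting arithmetic HA. Beeson
(1979, 1980) obtained corresponding results for extensional finite types
and for the set theory B of Friedman (1977). Modern proofs of the results
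on finite types are given by van den Berg and van Slooten (2018) and by
Frittaion (2019). For analytic sentences one can sometimes eliminate higher
types by means of continuous functionals (Troelstra 1973), but these do not
in general provide choice functions on $N^N$. We know of no earlier
description of the analytic theorems of either system.

In this paper we prove that, for every analytic sentence $\vf$,
$$
{\rm CETCS}\vdash\vf \quad\Longleftrightarrow\quad
\HAw+\AC+\RDC\vdash\vf \quad\Longleftrightarrow\quad
\EL+\RDC\vdash\vf .
$$
Here EL is elementary intuitionistic analysis, which has variables only for
numbers and number sequences. Thus dependent choice accounts for all that
the higher sets and the presentation axiom contribute to analysis. The
sentence $\vf$ may be an implication, so the result persists under any
analytic hypotheses, whether classical, recursive or Brouwerian.
Constructive reverse mathematics is practised both in Bishop's informal
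style (Diener 2018) and over systems like EL. If CETCS formalizes the
former and RDC is added to the latter, they give the same implications
between analytic principles. The extensional version of Goodman's theorem,
on the other hand, fails for analysis (Proposition \ref{extfails}).

Following Goodman and Beeson, we combine realizability with forcing. Their
forcing adds a generic partial function on numbers, which serves as an
oracle for the realizers. It thereby adds new number sequences, and this
must be avoided here. We let realizers be relations, so that they can guess
witnesses without an oracle. Such realizers do not give choice functions.
They do show that a total relation contains a total relation of a fixed
simple form, provided its domain is of that form. This principle is then
used to force a new choice set. The forcing conditions are amalgamation
classes of structures, and no new functions from the old choice set to the
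old universe are added. Iterating the two steps gives a model of CETCS.

The paper is organized as follows. Section 2 fixes the theories and states
the general conservation theorem. In Section 3 we construct a universal
relation, and in Section 4 we use it for realizability. The forcing
construction occupies Section 5. The general theorem is proved in Section
6 and applied to analysis in Section 7.

\section{The Theories}

All formal theories are based on intuitionistic first-order logic with
equality. We reason classically about them.

The theory EL has variables for numbers and for functions $N\to N$,
primitive recursion, $\lambda$-abstraction, quantifier-free number choice
and induction for all formulas. For EL and $\HAw$ see Troelstra and van
Dalen (1988). Equality of functions in EL is defined pointwise. The
analytic formulas are the formulas of EL.

CETCS is a theory in the first-order language of categories. An element of
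an object $A$ is a mapping $1\to A$, and a mapping is onto if it is
surjective on elements. An object $P$ is a {\em choice object} if every
mapping onto $P$ has a section. The axioms assert the existence of finite
limits, finite colimits and a natural numbers object (NNO), together with
the following.
\begin{itemize}
\item[($\Pi$)] Given $g:Y\to X$ and $f:X\to I$, there are $F\to I$ and an
evaluation mapping $F\times_I X\to Y$ over $X$ with this property: each
section of $g$ over a fibre $f^{-1}(i)$, given as a functional relation, is
represented by exactly one element of $F$ over $i$.
\item[(PA)] Every object is the image of a choice object.
\item[(G)] Monos that are onto are invertible.
\item[(Fct)] Every mapping is an onto mapping followed by a mono.
\item[(Eff)] Every equivalence relation is, on elements, the kernel of a
mapping.
\item[(DP)] Every element of a binary sum comes from one of the summands.
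\item[(I)] An initial object has no elements.
\item[(NT)] The two injections $1\to1+1$ are different.
\end{itemize}
We use the following facts from Palmgren (2012, Sections 4 and 5). In
CETCS, a formula built from equations between elements and membership in
relations, with quantifiers only over elements of given objects, defines a
subobject. Induction, unique choice and dependent choice hold for such
formulas, and exponentials exist. Analytic formulas are read in CETCS with
numbers as elements of an NNO $N$ and functions as mappings $N\to N$.

We shall work over the following class of theories.

\begin{defin} {\em
A {\em ground theory} is a one-sorted theory in a countable relational
language. Its universe is written $D$. It has unary predicates $Q$ and $N$,
and symbols for the graphs of
$$
0\in N,\quad S:N\to N,\quad \langle\cdot,\cdot\rangle:Q\times Q\to Q,\quad
\pi_0,\pi_1:Q\to Q
$$
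and of an application $D\times Q\to D$, written $(z,q)\mapsto z_q$. It may
have further symbols. It proves the following, where the schemes cover all
formulas, with parameters.
\begin{itemize}
\item[(B1)] The graphs define functions as indicated, $N\subseteq Q$,
$\pi_i\langle q_0,q_1\rangle=q_i$, the function $S$ is injective, and $0$
is not a successor.
\item[(B2)] For $q,r\in Q$, both $q=r$ and $q\in N$ are decidable.
\item[(B3)] If $z_0=0$ and $z_{Sn}=Sz_n$ for all $n\in N$, then $z_n=n$ for
all $n\in N$.
\item[(AC$_Q$)] $(\forall q\in Q)\exists x\,\vf(q,x)\to
\exists z(\forall q\in Q)\vf(q,z_q)$.
\item[(RDC)] If $\psi(a)$ and
$\forall x(\psi(x)\to\exists y(\psi(y)\wedge\vf(x,y)))$, then there is $z$
with $z_0=a$ and $(\forall n\in N)(\psi(z_n)\wedge\vf(z_n,z_{Sn}))$.
\end{itemize}}
\end{defin}

Terms are abbreviations, eliminated by existential quantifiers. Induction
on $N$ holds for all formulas: apply (RDC) to the relation $y=Sx$ and use
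(B3). By (AC$_Q$), tuples and $Q$-indexed families of elements of $D$ can be
coded by elements of $D$. Codes need not be unique. Definition by recursion
follows from (RDC) and induction.

The main example is $\EL+\RDC$. Here $D$ consists of the functions, $Q=N$
consists of the constant functions, and
$\alpha_n=\lambda m.\alpha\langle n,m\rangle$. We take a relation symbol
for each atomic formula of EL. The scheme (AC$_Q$) is countable choice,
which follows from (RDC).

For a ground theory $T$, extend the language of categories by constants for
an object $D$ and for relations on $D$, one for each symbol of $T$. Read
the variables of $T$ as ranging over elements of $D$. Let CETCS$(T)$ consist
of CETCS, the axioms of $T$, and two further axioms: $(N,0,S)$ is an NNO,
and every mapping $Q\to D$ is of the form $q\mapsto z_q$ for some $z\in D$.

\begin{thm} \label{main}
For every ground theory $T$, the theory ${\rm CETCS}(T)$ is conservative
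over $T$. This remains true if the choice objects in {\rm (PA)} are
required to have decidable equality.
\end{thm}

\section{Positive Formulas}

Fix a ground theory $T$ and a finite list $\Theta=\theta_1,\ldots,\theta_m$
of formulas. We assume that $\Theta$ is closed under subformulas. We also
assume that it contains (B1)--(B3) and the atomic formulas, in distinct
variables, of the symbols occurring in these axioms.

A {\em basic} formula is obtained from a member of $\Theta$ by substituting
variables for its free variables. It may be of high logical complexity. The
{\em positive} formulas are generated from the basic ones by $\wedge$,
$\vee$, $\exists x$ and $(\forall q\in Q)$. A relation is positive if it is
defined by a positive formula with parameters. Every decidable relation on
$Q$ is positive, since by (AC$_Q$) its characteristic function can be taken
as a parameter.

We construct a universal positive relation, in analogy with the normal form
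for $\Sigma^1_1$ formulas. Regard the $z_q$ as unknowns. A {\em literal} is
a condition $\theta_i(z_{q_1},\ldots,z_{q_k})$ or $z_q=r$, where
$q,q_1,\ldots,q_k,r\in Q$. Literals are coded in $Q$ by iterated pairing.
Since $\Theta$ is finite, there is a positive formula ${\rm Lit}(l,z)$
saying that $l$ codes a literal which is true of $z$. Put
\begin{eqnarray*}
{\rm Sat}(s,z) & \Longleftrightarrow_{\rm def} &
(\forall q\in Q)(\exists l\in Q)
(s_{\langle q,l\rangle}=1\wedge{\rm Lit}(l,z)), \\
U(e,x,y) & \Longleftrightarrow_{\rm def} &
\exists z\,(z_0=e_0\wedge z_1=x\wedge z_2=y\wedge{\rm Sat}(e_1,z)).
\end{eqnarray*}
The formula $U$ is itself positive.

\begin{lemma} \label{universal}
Let $\vf(a^1,\ldots,a^k,x,y)$ be positive, with all free variables shown.
Then $T$ proves that there is $s$ such that, for all $\bar a$ and $e$,
\begin{equation} \label{code}
e_1=s\;\wedge\;(e_0)_1=a^1\;\wedge\cdots\wedge\;(e_0)_k=a^k
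\end{equation}
implies $\forall x\forall y\,(U(e,x,y)\leftrightarrow\vf(\bar a,x,y))$.
\end{lemma}
\pf A {\em clause} is a decidable set of literals, read as a disjunction. A
{\em system} is a $Q$-indexed family of clauses, read as a conjunction.
Each system has a code $s$ such that ${\rm Sat}(s,z)$ says that $z$ solves
it. By renaming, we may index unknowns and clauses by any decidable subset
of a finite sum of finite powers of $Q$. Unused clauses are filled with a
trivial equation.

We show by induction on a positive formula that it is equivalent to the
solvability of a system. The free variables of the formula are among the
unknowns, and the other unknowns are called auxiliary. A basic formula
needs one clause. For a conjunction, unite two systems with disjoint
auxiliary unknowns. For $\exists x$, make $x$ auxiliary.

For a disjunction, again unite two such systems, and take a new unknown
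$b$. Add the literal $b=0$ to each clause of the first system and $b=1$ to
each clause of the second. Add also the clause $b=0\vee b=1$.

For $(\forall q\in Q)\psi$, take one copy of the system for $\psi$ for each
$r\in Q$. Each copy has its own auxiliary unknowns and its own unknown $v$
for the variable $q$. Add to it the clause $v=r$. By (AC$_Q$), the united
system is solvable if each copy is.

Finally apply this to $\vf(d_1,\ldots,d_k,x,y)$, with the unknowns
$z_0,z_1,z_2$ for $d,x,y$. $\qed$

\medskip
Thus the positive binary relations are exactly the relations
$U(e,\cdot,\cdot)$. We may therefore quantify over positive relations and
positive sets. Note that (\ref{code}) is a positive condition on $e$, and
that it always has a solution.

\section{Realizability by Relations}

We regard $U(a,b,c)$ as saying that $c$ is a possible result of applying
$a$ to $b$. Realizers with several possible values occur in Lifschitz
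(1979) and van Oosten (1990). Realizability over a relational application
is studied by Cohen, Faro and Tate (2019).

Write $a\cdot b\rz\vf$ for
$\exists c\,U(a,b,c)\wedge\forall c\,(U(a,b,c)\to c\rz\vf)$. Define
$$
\begin{array}{lcl}
a\rz\vf & \Longleftrightarrow & \vf,\quad\mbox{if $\vf$ is atomic or $\bot$},\\
a\rz\vf\wedge\psi & \Longleftrightarrow & a_0\rz\vf\mbox{ and }a_1\rz\psi,\\
a\rz\vf\vee\psi & \Longleftrightarrow &
 (a_0=0\mbox{ and }a_1\rz\vf)\mbox{ or }(a_0=1\mbox{ and }a_1\rz\psi),\\
a\rz\vf\to\psi & \Longleftrightarrow &
 a\cdot b\rz\psi\mbox{ for all $b$ with }b\rz\vf,\\
a\rz\exists x\,\vf(x) & \Longleftrightarrow & a_1\rz\vf(a_0),\\
a\rz\forall x\,\vf(x) & \Longleftrightarrow & a\cdot x\rz\vf(x)\mbox{ for all }x.
\end{array}
$$
Let $T_\Theta$ be the set of sentences $\vf$ such that
$T\vdash\exists a\,(a\rz\vf)$.

A {\em procedure} is a positive relation between some inputs and an output,
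with parameters chosen independently of the inputs. It {\em yields} a
realizer on given inputs if there is an output and every output is a
realizer. Procedures can be composed. They can form tuples, take
components, apply $U$, and branch according to whether $a_0=0$ or $a_0=1$.
By (\ref{code}) they can {\em abstract}, that is, output a code for a given
procedure with all but one of its inputs fixed.

These operations interpret the rules of natural deduction in the usual way.
Each derivation thus gives a procedure that yields a realizer of the
conclusion from the values of the free variables and realizers of the
assumptions. Hence $T_\Theta$ is deductively closed.

Procedures can also {\em guess}: they can output an arbitrary solution of a
positive condition. Call a formula {\em plain} if all its subformulas of the
forms $\psi\vee\chi$ and $\exists x\,\psi$ are positive. Positive formulas,
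and in particular the members of $\Theta$, are plain.

\begin{lemma} \label{plain}
For plain $\vf$, the theory $T$ proves:
\begin{itemize}
\item[(a)] if $a\rz\vf$, then $\vf$;
\item[(b)] there is a procedure which yields a realizer of $\vf$ from the
values of its free variables, whenever $\vf$ holds.
\end{itemize}
\end{lemma}
\pf We use simultaneous induction. Atomic formulas and conjunctions are
immediate, and so is (a) for $\vee$, $\exists$ and $\forall$. For
$\psi\to\chi$, part (a) follows from (b) for $\psi$ and (a) for $\chi$. For
(b), abstract the procedure for $\chi$, ignoring the new argument; this is
correct by (a) for $\psi$. For $\forall x\,\psi$, abstract the procedure for
$\psi$.

If $\exists x\,\psi$ is positive, then so is $\psi$. Guess $x$ with
$\psi(x)$ and run the procedure for $\psi$. For a disjunction, guess a true
disjunct in the same way. $\qed$

\medskip
The {\em selection scheme} (Sel) for $\Theta$ is
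$$
\begin{array}{l}
\forall x(\chi(x)\to\exists y\,\vf(x,y))\;\to\\
\qquad\exists e\,[\forall x(\chi(x)\to\exists y\,U(e,x,y))\wedge
\forall x\forall y(U(e,x,y)\to\vf(x,y))],
\end{array}
$$
where $\chi$ is positive, $\vf$ is arbitrary, and both may have parameters.

\begin{thm} \label{realize}
$T_\Theta$ is a ground theory containing {\rm (Sel)}. A sentence of $\Theta$
belongs to $T_\Theta$ if and only if it is provable in $T$.
\end{thm}
\pf The last assertion follows from Lemma \ref{plain}. In particular
$T_\Theta$ contains (B1)--(B3).

As for (Sel): let $a$ realize the premise. Let $\rho(x,c)$ say that
$\chi(x)$ holds and that $c$ results from applying $a$ first to $x$ and then
to an output of the procedure for $\chi(x)$. This relation is positive,
uniformly in $a$ and the parameters. It is total on $\chi$, and $\rho(x,c)$
implies $c_1\rz\vf(x,c_0)$. Output a code $e$ for
$\exists c\,(\rho(x,c)\wedge c_0=y)$. The first conjunct of the conclusion
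is then plain and true, so Lemma \ref{plain} realizes it. For the second,
suppose we are given $x,y$ and a realizer of $U(e,x,y)$. Then $U(e,x,y)$
holds. Guess $c$ with $\rho(x,c)$ and $c_0=y$, and output $c_1$.

As for (AC$_Q$): define $\rho$ in the same way, with $Q$ for $\chi$. Guess
$w$ and $z$ such that
$$(\forall q\in Q)(\rho(q,w_q)\wedge z_q=(w_q)_0).$$
They exist by (AC$_Q$) in $T$. Output $z$, and realize $\vf(q,z_q)$ by
$(w_q)_1$.

As for (RDC): call $c$ good if $c_1\rz\psi(c_0)$. Realizers of the premises
give a good element with first component $a$. They also give a positive
relation $\rho$ which is total on good elements, and such that if $c$ is
good and $\rho(c,c')$, then $c'$ is good and $c'_2\rz\vf(c_0,c'_0)$. Guess
$w$ such that $w_0$ is the given good element and
$$(\forall q\in Q)(\neg N(q)\vee\rho(w_q,w_{Sq})).$$
This condition is positive, and it has a solution by (RDC) in $T$. For any
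solution, all $w_n$ with $n\in N$ are good, by induction. Guess $z$ with
$z_q=(w_q)_0$ for all $q\in Q$. The required realizers of $\psi(z_n)$ and
$\vf(z_n,z_{Sn})$ are $(w_n)_1$ and $(w_{Sn})_2$. $\qed$

\section{Adding a Choice Set}

We enlarge the language of a ground theory by a predicate $D$ for the old
universe and by a predicate $Q^+$. We add a new pairing and new projections
on $Q^+$, and a new application, written $z[p]$. The symbols $N,0,S$ are
shared. For an old formula $\vf$, let $\vf^D$ be its relativization to $D$.
Given an old formula $X(x)$, consider the following axioms.
\begin{itemize}
\item[(E1)] The axioms of a ground theory hold for $Q^+$ and the new
operations, with the schemes extended to the enlarged language.
\item[(E2)] The old relation symbols hold only of elements of $D$, and $Q$
is a decidable subset of $Q^+$.
\item[(E3)] If $z[q]\in D$ for all $q\in Q$, then there is $z'\in D$ with
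$z'_q=z[q]$ for all $q\in Q$.
\item[(E4)] There is $c$ such that $p\mapsto c[p]$ maps $Q^+$ onto
$\{x\in D: X^D(x)\}$.
\end{itemize}

\begin{thm} \label{enlarge}
Let $T$ be a ground theory containing {\rm (Sel)} for $\Theta$. Let $X(x)$
be a positive formula without parameters such that
$T\vdash\exists x\,X(x)$. If $\vf$ is an old sentence and $\vf^D$ follows
from {\rm (E1)--(E4)} and the relativized axioms of $T$, then $T\vdash\vf$.
\end{thm}

The proof takes the rest of this section, in which we argue inside $T$.

\subsection{Amalgamation Classes}

A set is {\em small} if it is a decidable subset of $Q$. Choice holds over
small sets. Up to bijection, small sets are closed under finite products,
under sums indexed by small sets, and under forming the set $I^*$ of finite
lists. An {\em inclusion} is an injection between small sets whose image is
decidable. Inclusions $I\to I_j$, for $j$ in a small set, have the small
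pushout $I+\sum_j(I_j\setminus I)$. A chain of inclusions
$I_0\to I_1\to\cdots$ has the small union
$I_0+\sum_n(I_{n+1}\setminus I_n)$.

For a small set $I$, a {\em value} over $I$ is an element of $D\times I^*$.
A {\em name} is a value in the small set $I^\sharp=Q\times I^*$. We identify
$d\in D$ with the value $(d,())$. Names are paired by
$$
\langle(q,s),(q',s')\rangle=(\langle q,\langle q',|s|\rangle\rangle,\,ss').
$$
The projections of a name $(r,s)$ are $(\pi_0r,s')$ and $(\pi_0\pi_1r,s'')$,
where $s=s's''$ is cut at the place $\pi_1\pi_1r$. If this is not a number
$\le|s|$, we cut at $0$. An inclusion acts on values through their lists.
This action is injective, and it commutes with pairing and projections.

A {\em table} on $I$ is a function $t:I^\sharp\to D\times I^*$. We identify
values with constant tables. The {\em slice} of $t$ at a name $p$ is the
table $t[p]$ given by $r\mapsto t\langle p,r\rangle$. A {\em structure} $M$
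is a small set $|M|$, its carrier, together with a table $t_M$ on it. An
{\em embedding} $u:M\to M'$ is an inclusion of carriers such that
$t_{M'}(up)=u(t_M(p))$ for all names $p$. A chain of embeddings has a union,
unique up to isomorphism.

The {\em join} of a family $(t^p)_{p\in I^\sharp}$ of tables is the table
$r\mapsto t^{\pi_0r}(\pi_1r)$. Its slice at $p$ is $t^p$. An inclusion $u$
embeds the join of $(t^p)$ in the join of $(s^{p'})$ if and only if it
embeds each $t^p$ in $s^{up}$. Finite and $N$-indexed families are joined by
putting the constant $0$ at all other names. In this way a carrier with
several tables can always be regarded as a single structure.

All these objects are coded in $D$, and equations between them refer to
what is coded. Small sets are coded by characteristic functions, so that
both membership and non-membership are positive. An inclusion is a function
with a left inverse defined on $Q$. It follows that the notions of table,
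structure and embedding, equality of tables, and the graphs of slicing and
joining are all positive. Indeed, their definitions use only equations,
decidable conditions on $Q$, existential quantifiers and universal
quantifiers over small sets.

A {\em class} is a positive set of structures which contains every union of
a chain of its members. In particular it is closed under isomorphism. A
{\em natural table} on a class $\cK$ is a positive relation $F$ assigning to
each $M\in\cK$ a table on $|M|$, and so a structure $FM$ with carrier $|M|$.
We require that every embedding $M\to M'$ in $\cK$ is also an embedding
$FM\to FM'$.

A {\em star} is a family of embeddings $M\to M_j$, indexed by a small set.
An {\em amalgam} of it is a structure $A$ with compatible embeddings of $M$
and of the $M_j$, such that the induced function from the pushout of the
carriers to $|A|$ is an inclusion. For the empty star this is just an
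embedding $M\to A$. These notions are adapted from the amalgamation classes
of model theory (J\'onsson 1960).

\begin{defin} {\em
A {\em stage} is an inhabited class in which every star has an amalgam. A
{\em morphism} $F:\cL\to\cK$ of classes is a natural table on $\cL$ with
$FL\in\cK$ for all $L\in\cL$, which has the following {\em lifting
property}. Suppose a star in $\cL$ is given, together with an amalgam
$A\in\cK$ of its image under $F$. Then there are $L\in\cL$ and an embedding
$A\to FL$ such that the composite inclusions make $L$ an amalgam of the
given star.}
\end{defin}

Identities are morphisms. Morphisms compose, by lifting twice. An inhabited
class with a morphism to a stage is itself a stage.

We need two examples. Let $\cB$ consist of the structures whose table is
the join of a family $(x_p)$ of elements of $X$. This is a stage. To
amalgamate a star, take the pushout of the carriers. Keep $x_p$ at each
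name that comes from a member of the star, and put a fixed element of $X$
at the other names. These cases are decidable. They do not conflict, since a
name that comes from two different $M_j$ comes from $M$.

For a stage $\cK$ and $M\in\cK$, let $M/\cK$ consist of the structures
$M'\in\cK$ equipped with an embedding $u:M\to M'$. We record $u$ by a further
table, which sends $(q,())$ to $(0,(uq))$ for $q\in|M|$ and all other names
to $0$. The embeddings in $M/\cK$ are those which commute with the
embeddings of $M$. Forgetting $u$ is a morphism $M/\cK\to\cK$, since an
amalgam receives an embedding of $M$ through the centre of the star. Thus
$M/\cK$ is a stage. Each value $v$ over $|M|$ gives a natural table
$(M',u)\mapsto uv$ on $M/\cK$, which we also call $v$.

\subsection{Forcing}

The tables on a small set $I$ form a structure for the enlarged language.
The predicate $D$ holds of the constants $d\in D$, and the old relations
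have their old meaning on these. The predicate $Q^+$ holds of the constants
$p\in I^\sharp$, with the pairing and projections defined above. The new
application is slicing.

We define $\cK\Vdash\vf$ for a stage $\cK$ and a formula $\vf$ whose
parameters are natural tables on $\cK$. Parameters are carried along
morphisms by composition, and arrows below range over morphisms of stages.
A property holds {\em densely} over $\cK$ if for every $\cL\to\cK$ there is
$\cL'\to\cL$ at which it holds.
\begin{itemize}
\item An atomic formula is forced by $\cK$ if it holds of the tables at
every $M\in\cK$. No stage forces $\bot$.
\item $\cK\Vdash\vf\wedge\psi$ if $\cK\Vdash\vf$ and $\cK\Vdash\psi$.
\item $\cK\Vdash\vf\vee\psi$ if, densely over $\cK$, either $\vf$ or $\psi$
is forced.
\item $\cK\Vdash\vf\to\psi$ if every $\cL\to\cK$ that forces $\vf$ forces
$\psi$.
\item $\cK\Vdash\exists x\,\vf(x)$ if, densely over $\cK$, some $\vf(f)$ is
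forced.
\item $\cK\Vdash\forall x\,\vf(x)$ if $\cL\Vdash\vf(f)$ for every
$\cL\to\cK$ and every natural table $f$ on $\cL$.
\end{itemize}

\begin{lemma} \label{forcing}
\begin{itemize}
\item[(a)] Forcing is preserved along morphisms. A formula forced densely
over $\cK$ is forced by $\cK$. Intuitionistic logic with equality is sound.
\item[(b)] If $\cK$ forces $D(f)$ or $Q^+(f)$, and $M\in\cK$, then
$M/\cK\Vdash f=v$, where $v$ is the constant value of $fM$.
\item[(c)] For old $\vf$ and $\bar d\in D$, we have
$\cK\Vdash\vf^D(\bar d)$ if and only if $\vf(\bar d)$.
\end{itemize}
\end{lemma}
\pf (a): Preservation is clear. Suppose an atomic formula is forced densely
over $\cK$, and let $M\in\cK$. Some stage over $M/\cK$ forces it. That stage
is inhabited, so the formula holds at some $M'\in\cK$ in which $M$ embeds.
Each of the atomic relations passes down along embeddings, so it holds at
$M$. The other cases, and soundness, follow by the usual inductions for
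forcing with the dense topology.

(b): This follows from naturality.

(c): Use induction on $\vf$. For the quantifiers, note that by (b) an
element of $D$ is densely equal to some constant $d$. $\qed$

\begin{lemma} \label{easy}
The stage $\cB$ forces {\rm (B1)--(B3)} for the new symbols, and it forces
{\rm (E2)--(E4)}.
\end{lemma}
\pf Pairing, projections and slicing take natural tables to natural tables.
This gives (B1). By Lemma \ref{forcing}(b), elements of $Q^+$ become names of
$M$ on passing to $M/\cK$. For names, equality and membership in $N$ or $Q$
are decidable, and they are preserved and reflected by embeddings. This
gives (B2) and (E2). The axiom (B3) follows by induction on $n$.

For (E3), suppose $\cK$ forces the premise for $f$, and take $M\in\cK$. By
(AC$_Q$) there is $z\in D$ with $z_q=(fM)[q]$ for all $q\in Q$. By naturality
$M/\cK\Vdash f[q]=z_q$ for all these $q$.

For (E4), let $c$ be the identity table on $\cB$. Its slices are forced to
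lie in $X$. Let $F:\cK\to\cB$ and $x\in X$, and take $M\in\cK$. Extend $FM$ to
a member of $\cB$ by adding one point to the carrier and putting $x$ at all
new names. The lifting property for the empty star at $M$ gives $M'\in\cK$
and a name $p$ with $(FM')[p]=x$. Then $M'/\cK\Vdash c[p]=x$. $\qed$

\begin{lemma} \label{dc}
Every stage forces {\rm (RDC)}.
\end{lemma}
\pf Suppose $\cK_0$ forces the premises, with starting point $f_0$. By (RDC)
in $T$ we choose stages $\cK_n$, structures $M_n\in\cK_n$, natural tables
$f_n$ on $\cK_n$ and morphisms
$$F_n:\cK_{n+1}\to M_n/\cK_n\to\cK_n$$
such that $\cK_{n+1}\Vdash\psi(f_{n+1})\wedge\vf(f_n,f_{n+1})$. Note that
$M_n$ embeds in $F_nM_{n+1}$.

Let $\cK_\infty$ consist of the sequences $(L_n)$ of structures on a common
carrier, with $L_n\in\cK_n$ and $F_nL_{n+1}=L_n$. It is positive, since $U$
is, and it is closed under unions.

Suppose we are given $A_n\in\cK_n$ for $n\ge k$, with embeddings
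$A_n\to F_nA_{n+1}$. For each $m$, the images in $\cK_m$ of the $A_n$ with
$n\ge k,m$ form a chain. The unions of these chains, all taken on the union
of the carriers, form a member of $\cK_\infty$. Applied to the $M_n$, this
shows that $\cK_\infty$ is inhabited. It also gives the lifting property for
the projection $\cK_\infty\to\cK_k$: lift an amalgam $A_k$ successively
along $F_k,F_{k+1},\ldots$ and take the union.

So $\cK_\infty$ is a stage over every $\cK_n$. The join $f$ of the $f_n$ is a
natural table on it, with $f[n]=f_n$. By Lemma \ref{forcing}, $\cK_\infty$
forces the conclusion for $f$. The same argument applies to any stage over
$\cK_0$, so the conclusion is forced densely. $\qed$

\subsection{Choice over the New Set}

It remains to force (AC$_{Q^+}$). Assume that
\begin{equation} \label{premise}
\cK\Vdash(\forall p\in Q^+)\exists y\,\vf(p,y).
\end{equation}
As in Lemma \ref{dc}, it suffices to find one stage over $\cK$ that forces
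the conclusion.

A {\em solution} is a code $e$ for a stage $\cL_e$, a morphism
$F_e:\cL_e\to\cK$ and natural tables $a_e,b_e$ on $\cL_e$, such that
$$\cL_e\Vdash Q^+(a_e)\wedge\vf(a_e,b_e).$$
Let $M\in\cK$ and let $p$ be a name of $M$. An {\em answer} to $(M,p)$ is a
triple $(e,L,u)$, where $e$ is a solution, $L\in\cL_e$, and $u:M\to F_eL$ is
an embedding with $a_eL=up$. Applying (\ref{premise}) to $p$ at the stage
$M/\cK$, we see that every $(M,p)$ has an answer.

The set of all solutions need not be positive, but the set of pairs $(M,p)$
is. Hence (Sel) gives a positive set $W$ of solutions such that every
$(M,p)$ has an answer with $e\in W$. This is the only use of (Sel). From
now on all answers have $e\in W$.

Let $\cK^+$ consist of the structures $M\in\cK$ equipped, for every name
$p$, with some $e_p\in W$ and a {\em component} $L_p\in\cL_{e_p}$ on the
carrier $|M|$, such that
$$F_{e_p}L_p=M \qquad\mbox{and}\qquad a_{e_p}L_p=p.$$
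These data are joined into one table. An embedding in $\cK^+$ is thus an
embedding $u:M\to M'$ which satisfies $e'_{up}=e_p$ and embeds $L_p$ in
$L'_{up}$, for all $p$. The set $\cK^+$ is positive, because $W$ and $U$ are.
It is closed under unions, because each name of a union comes from a member
of the chain. So $\cK^+$ is a class. Let $G$ be the natural table on $\cK^+$
that returns $M$.

\begin{lemma} \label{completion}
Let $A\in\cK$, and let an answer $(e_p,L_p,u_p)$ to $(A,p)$ be given for each
name $p$. Then there are $(M',(e'_r,L'_r)_r)\in\cK^+$, an embedding
$v:A\to M'$ and embeddings $v_p:L_p\to L'_{vp}$, such that $e'_{vp}=e_p$ and
$v_pu_p=v$.
\end{lemma}
\pf We build a chain $A=A^0\to A^1\to\cdots$ in $\cK$, with an answer
$(e^n_p,L^n_p,u^n_p)$ for each name $p$ of $A^n$. For $n=0$ take the given
answers. We omit the subscripts of $F$ and $a$.

The embeddings $u^n_p:A^n\to FL^n_p$ form a star in $\cK$. Let $A^{n+1}$ be
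an amalgam, with embeddings $v^n:A^n\to A^{n+1}$ and
$w^n_p:FL^n_p\to A^{n+1}$. Consider a name $r$ of $A^{n+1}$. It is decidable
whether $r=v^np$ for some $p$.

If so, put $e^{n+1}_r=e^n_p$. Apply the lifting property to the empty star at
$L^n_p$ and the embedding $w^n_p$. We get $L^{n+1}_r$ and
$u^{n+1}_r:A^{n+1}\to FL^{n+1}_r$ such that $u^{n+1}_rw^n_p$ embeds $L^n_p$ in
$L^{n+1}_r$. This is an answer to $(A^{n+1},r)$, since by naturality
$$aL^{n+1}_r=u^{n+1}_rw^n_pu^n_p\,p=u^{n+1}_r\,r.$$
If $r$ is not of that form, take any answer. The choices for all $r$ are
made by (AC$_Q$), and the whole chain is obtained by (RDC).

Let $M'$ be the union of the $A^n$, and let $r$ be a name of $M'$. From some
level on it comes from names $r_n$ of $A^n$. These all have the same
solution, which we take as $e'_r$. The carriers of the chain $(L^n_{r_n})$
interleave with those of the $A^n$. Its union $L'_r$ can therefore be taken
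on the carrier $|M'|$. It belongs to $\cL_{e'_r}$, and naturality gives
$FL'_r=M'$ and $aL'_r=r$. Let $v$ and $v_p$ be the embeddings into the
unions. $\qed$

\begin{lemma} \label{lifting}
\begin{itemize}
\item[(a)] $G:\cK^+\to\cK$ is a morphism, and $\cK^+$ is a stage.
\item[(b)] Let a star in $\cK^+$ be given. Let $p$ be a name of its centre,
and put $e=e_p$. Let $L\in\cL_e$ be an amalgam of the star formed by the
components at $p$ and its images. Then the amalgam $F_eL$ can be lifted
along $G$ so that the resulting inclusion embeds $L$ in the component at the
image of $p$.
\end{itemize}
\end{lemma}
\pf (a): Let a star in $\cK^+$ be given, with image $(M\to M_j)_j$ in $\cK$,
and let $A\in\cK$ be an amalgam of this image. The pushout of the carriers
has decidable image in $|A|$, and a name involves only finitely many points.
So each name $r$ of $A$ falls, decidably, under one of three cases. In each
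case we choose an answer to $(A,r)$.
\begin{itemize}
\item[(i)] $r$ comes from a name $p$ of $M$. The components at $p$ and its
images form a star in $\cL_{e_p}$, whose image in $\cK$ is $(M\to M_j)_j$.
Lift $A$ along $F_{e_p}$ for this star.
\item[(ii)] $r$ comes from a name $p$ of some $M_j$, but not from $M$. Then
$j$ is unique. Lift the embedding $M_j\to A$ for the empty star at the
component of $M_j$ at $p$.
\item[(iii)] Otherwise, take any answer.
\end{itemize}
Apply Lemma \ref{completion} to these answers. By (i) and (ii), the composite
inclusions preserve all solutions and all components of the given star. So
they are embeddings in $\cK^+$, and we have the required amalgam. Lemma
\ref{completion} also shows that $\cK^+$ is inhabited.

(b): Take $A=F_eL$, and use $(e,L,{\rm id})$ as the answer in case (i) for the
image of $p$. $\qed$

\medskip
Let $f$ be the natural table on $\cK^+$ given by the join of the family
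$(b_{e_p}L_p)_p$.

\begin{lemma} \label{ac}
$\cK^+\Vdash(\forall p\in Q^+)\,\vf(p,f[p])$.
\end{lemma}
\pf Let $H:\cR\to\cK^+$ be a morphism of stages with $\cR\Vdash Q^+(g)$. By
Lemma \ref{forcing}(a) it suffices to force $\vf(g,f[g])$ after passing to a
stage $R/\cR$. We may therefore assume that the solution which $HR$ attaches
to the name $gR$ is the same element $e$ for all $R\in\cR$.

Let $H'R$ be the component of $HR$ at $gR$. Then $H'$ is a natural table on
$\cR$ with values in $\cL_e$, and
\begin{equation} \label{commute}
F_eH'=GH,\qquad a_eH'=g,\qquad b_eH'=f[g].
\end{equation}
We claim that $H'$ is a morphism. Let a star in $\cR$ be given, with an
amalgam $L\in\cL_e$ of its image under $H'$. Apply Lemma \ref{lifting}(b) to
its image under $H$. This gives an amalgam in $\cK^+$, with $L$ embedded in
the component at the image of the name $g$. Lift that amalgam along $H$ to
some $R\in\cR$. By naturality the name in question is sent to $gR$. Hence
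$L$ embeds in $H'R$, compatibly with the star. This proves the claim.

Now $\cL_e\Vdash\vf(a_e,b_e)$, and forcing is preserved along $H'$. By
(\ref{commute}) we get $\cR\Vdash\vf(g,f[g])$. $\qed$

{\flushleft \bf Proof of Theorem \ref{enlarge}.} By Lemmas \ref{easy},
\ref{dc} and \ref{ac}, the stage $\cB$ forces (E1)--(E4). By Lemma
\ref{forcing}(c) it forces the relativized axioms of $T$. Hence
$\cB\Vdash\vf^D$, and the same lemma gives $\vf$. $\qed$

\section{Models of CETCS}

For a ground theory $T$, let $T^+$ consist of the relativized axioms of $T$,
the axioms (E1)--(E3), and the following. For each formula $A(x)$ of $T$ with
one free variable there is a new relation symbol $C_A$. Its axiom says that
$C_A$ is the graph of a function from a decidable subset of $Q^+$ onto
$\{x\in D:A^D(x)\}$. The schemes in (E1) extend to these symbols, so $T^+$ is
again a ground theory.

\begin{prop} \label{step}
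If $T^+\vdash\vf^D$ for a sentence $\vf$ of $T$, then $T\vdash\vf$.
\end{prop}
\pf The derivation uses finitely many axioms of $T$ and finitely many
symbols $C_{A_1},\ldots,C_{A_k}$. Choose $\Theta$ to contain these axioms,
the $A_i$ and $\vf$. Let $X(z)$ be the positive formula
$$z_0=0\;\vee\;\bigvee_{i=1}^k(z_0=i\wedge A_i(z_1)).$$
Given $c$ as in (E4), we can define $C_{A_i}(p,x)$ as
$(c[p])_0=i\wedge(c[p])_1=x$. Thus $\vf^D$ follows from (E1)--(E4) and the
relativizations of the axioms used. By Theorem \ref{realize}, these axioms
belong to $T_\Theta$, and Theorem \ref{enlarge} applies to $T_\Theta$. Hence
$\vf\in T_\Theta$. Since $\vf$ is in $\Theta$, we get $T\vdash\vf$. $\qed$

\medskip
Put $T_0=T$ and $T_{n+1}=T_n^+$. Write $D_n$ and $Q_n$ for the universe and
the choice set of $T_n$. Let $T_\infty$ be the many-sorted theory with sorts
$D_0,D_1,\ldots$ and injections $D_n\to D_{n+1}$, which we suppress. A
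sentence using only the sorts and symbols up to level $k$ is an axiom if
$T_k$ proves it, with the lower sorts read as predicates. By Proposition
\ref{step}, $T_\infty$ is conservative over $T$. For $z\in D_m$ and
$p\in Q_m$, we write $z[p]$ for the application of $T_m$.

\begin{lemma} \label{limit}
The following hold in $T_\infty$, for arbitrary formulas.
\begin{itemize}
\item[(a)] Let $P$ be a decidable subset of $Q_m$, possibly with parameters.
If $(\forall p\in P)(\exists y\in D_m)\vf(p,y)$, then
$(\exists z\in D_m)(\forall p\in P)\vf(p,z[p])$.
\item[(b)] Induction holds, and so does {\rm (RDC)} for each sort.
\item[(c)] Let $A(b,x)$ be a formula of $T_n$, and put $m=n+2$. There are
definable decidable sets $J,P\subseteq Q_m$ and definable functions
$\beta:J\to D_n$, $P\to J$ and $\xi:P\to D_n$ with these properties: $\beta$
is onto, and $\xi$ maps each fibre $P_j$ onto $\{x:A(\beta j,x)\}$.
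\end{itemize}
\end{lemma}
\pf (a): Work in $T_k$ for large $k$. The set $P$ is decidable in $Q_k$, by
(E2). Choice in $T_k$ gives a suitable $z\in D_k$, with $z[p]=0$ outside $P$.
Repeated use of (E3) brings $z$ down to $D_m$.

(b): Use the schemes of $T_k$, and then (a) with $P=N$.

(c): The cover of the formula $x=x$ in $T_{n+1}$ gives $J$ and $\beta$. Now
consider the set of codes of pairs $(j,x)$ with $j\in J$ and $A(\beta j,x)$.
It is definable in $T_{n+1}$ without parameters. Its cover in $T_{n+2}$ gives
the remaining data. $\qed$

\medskip
Since $J$ has decidable equality, each $P_j$ is a decidable subset of $Q_m$.
Hence (a) applies to it, at level $m$ and at all higher levels.

{\flushleft \bf Proof of Theorem \ref{main}.} Suppose $T\not\vdash\vf$. By the
completeness theorem there is a Kripke model of $T_\infty$ with a node that
does not force $\vf$. We build a Kripke model of CETCS$(T)$ on the same
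frame.

An object at a node is a formula with parameters from that node, which is
forced there to define a partial equivalence relation on some $D_n$. Its
elements are the members of the field of this relation. A mapping consists
of two objects and a formula with parameters, which is forced to define a
total functional relation between them respecting the equivalences. Two
mappings are equal at a node if they have the same objects and their
formulas are forced to be equivalent. Identities and composition are
defined as usual for relations.

An existential formula forced at a node has a witness there. So the
mappings $1\to A$ at a node correspond to the elements of $A$ at that node,
up to equivalence. It follows that a statement about elements is forced in
the new model exactly when the corresponding formula of $T_\infty$ is forced
in the old one. Interpret $D$ as $D_0$. Then the axioms of $T$ hold and $\vf$
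does not. Mappings $Q\to D$ are represented in $D$ by Lemma \ref{limit}(a).

We check the axioms of CETCS. Each construction below is given by formulas,
and so retains its properties at later nodes. Products and sums are formed
from codes of pairs and tagged elements. Equalizers and images are
definable subsets. A quotient is formed by changing the equivalence
relation. For a coequalizer we use the generated equivalence relation,
which is definable by means of finite sequences. This gives the finite
limits and colimits, together with (Fct), (Eff), (DP), (I) and (NT). A mono
which is onto has its converse relation as inverse, which gives (G). The
object $N$ is an NNO: iterates exist by (RDC), applied to representatives,
and they are unique by induction.

For (PA), code the parameters of a given object by a single $b\in D_n$, for
large $n$. Let $A(b,x)$ define its field. Take the data of Lemma
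\ref{limit}(c), and choose $j$ with $\beta j=b$. Then $\xi$ maps $P_j$ onto the
object. The set $P_j$ has decidable equality, and it is a choice object by
Lemma \ref{limit}(a).

For ($\Pi$), let $g:Y\to X$ and $f:X\to I$ be defined in $T_n$ from a
parameter $a$. Let $A(b,x)$ say that $b$ codes a pair $(a',i)$ and that $x$
lies in the fibre over $i$, computed with the parameter $a'$. Take the data
of Lemma \ref{limit}(c). Let $F$ consist of the pairs $(j,z)\in J\times D_m$
such that
\begin{itemize}
\item $\beta j$ codes $(a,i)$ for some $i\in I$;
\item for $p\in P_j$ we have $z[p]\in Y$ and $g(z[p])=_X\xi p$;
\item for $p,p'\in P_j$, if $\xi p=_X\xi p'$ then $z[p]=_Yz[p']$.
\end{itemize}
Each such pair determines an element $i$ and a section $\xi p\mapsto z[p]$ of
$g$ over $f^{-1}(i)$. Identify two pairs if they determine equal elements of
$I$ and equal sections. This defines $F\to I$ and the evaluation mapping,
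and it makes representatives of sections unique. They exist, for every
section definable at any later node, by Lemma \ref{limit}(a) applied to
$P_j$. $\qed$

\section{Consequences for Analysis}

In the next theorem $\HAw$ is the version without extensionality. It may
also be taken to be the intensional version, which has a decision
functional for equality at each type. The scheme AC is
$\forall x^\sigma\exists y^\tau\vf(x,y)\to
\exists f\forall x^\sigma\vf(x,fx)$, and RDC is taken at all types.

\begin{thm} \label{analysis}
Let $\Gamma$ be any set of analytic sentences. The theories
$$
\EL+\RDC+\Gamma,\qquad \HAw+\AC+\RDC+\Gamma,\qquad {\rm CETCS}+\Gamma
$$
prove the same analytic sentences.
\end{thm}
\pf By the deduction theorem we may assume that $\Gamma$ is empty. The second
theory contains the first. So does the third, by the facts recalled in
Section 2.

Let $T$ be $\EL+\RDC$, regarded as a ground theory. In CETCS$(T)$, evaluation
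gives a bijection between the elements of $D$ and the mappings $N\to N$. The
terms of EL have their usual values, by their defining equations and
induction. Hence the two readings of an analytic sentence are equivalent.
By Theorem \ref{main}, every analytic theorem of CETCS is provable in $T$.
This holds even if (PA) provides choice objects with decidable equality.

It remains to interpret the second theory in this strengthening of CETCS.
A product $P\times P'$ of choice objects is a choice object: choose over $P'$
for each element of $P$, and then over $P$ into an exponential. Put $P_0=N$,
which is a choice object by dependent choice. Let $P_{\sigma\to\tau}$ be a
choice object with decidable equality and a mapping onto
$P_\tau^{P_\sigma}$. This mapping defines application. Product types, if
present, are interpreted by products.

By repeated currying and choice, every mapping
$P_{\sigma_1}\times\cdots\times P_{\sigma_k}\to P_\tau$ is represented by an
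element of the corresponding type. This provides the successor, the
combinators, the recursors and the equality functionals. Every formula
defines a subobject, so induction, AC and RDC hold. A derivation uses only
finitely many types and constants, so only finitely many objects and
elements have to be chosen. Finally, $P_{0\to0}$ maps onto $N^N$, so analytic
sentences keep their meaning. $\qed$

\begin{cor}
\begin{itemize}
\item[(a)] CETCS is conservative over HA.
\item[(b)] CETCS with excluded middle for analytic formulas is conservative
over classical second-order arithmetic with the scheme of dependent choice.
\end{itemize}
\end{cor}
\pf Part (a) follows from Theorem \ref{analysis} and the theorem of Goodman
(1978) quoted in the introduction. For (b), let $\Gamma$ consist of the
universal closures of the analytic instances of excluded middle. $\qed$

\medskip
For arithmetical sentences, Beeson (1979) showed that extensionality may be
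added to $\HAw+\AC$. For analytic sentences it may not. Let LLPO say that
for every $\alpha:N\to N$ there is $i\in\{0,1\}$ such that the first nonzero
value of $\alpha$, if there is one, is not at a place of parity $i$. Let
WLPO say that $\forall n\,(\alpha(n)=0)$ is decidable for every $\alpha$. The
first half of the next proof is the known fact, observed in type theory by
Escard\'o, that an extensional choice function for LLPO gives WLPO.

\begin{prop} \label{extfails}
The analytic sentence ${\rm LLPO}\to{\rm WLPO}$ is provable in $\HAw+\AC$ with
extensionality. It is not provable in $\EL+\RDC$, and hence not in CETCS.
\end{prop}
\pf Let $F$ be an extensional choice function for LLPO. Given $\gamma$, let
$\alpha$ carry the values of $\gamma$ at the even places and $\beta$ carry
them at the odd places, with zeros elsewhere. If $\gamma$ vanishes, then
$F\alpha=F\beta$. If $\gamma$ has a nonzero value, then $F\alpha=1$ and
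$F\beta=0$. So $F\alpha=F\beta$ decides whether $\gamma$ vanishes.

For the second assertion we use a topological model. Fix a nonprincipal
ultrafilter on $\mathbb N$. Consider the space
$\mathbb N\cup\{\eta,\infty\}$ in which all points except $\infty$ are open.
The neighbourhoods of $\infty$ are the sets containing $\infty$, $\eta$ and a
member of the ultrafilter. The sheaves on this space give a model of EL.
Its functions over an open set are the continuous maps from that set to
Baire space. Every open cover of an open set has a disjoint open
refinement. Witnesses can therefore be glued at each step of a recursion,
and RDC holds.

LLPO holds at the open points. Let $\alpha$ be continuous near $\infty$. If
$\alpha(\infty)\ne0$, the first nonzero place is constant near $\infty$.
Otherwise $\alpha(\eta)=0$ as well, and one of the two values of $i$ works on
a member of the ultrafilter. So LLPO holds everywhere.

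Now let $\alpha(k)$ be the characteristic function of $\{k\}$ for
$k\in\mathbb N$, and let $\alpha(\eta)=\alpha(\infty)=0$. The statement that
$\alpha$ vanishes has truth value $\{\eta\}$, and its negation has truth
value $\mathbb N$. So WLPO fails at $\infty$. $\qed$

\begin{remarks} {\em
Theorem \ref{analysis} covers schemes such as bar induction, continuous
choice and Church's thesis in their analytic instances. It says nothing
about instances that quantify over other sets.

Theorem \ref{main} allows $T$ to speak of functionals on $N^N$, but it does
not assert that these exhaust the exponential $N^{N^N}$ of the set theory.
The reason is that positive formulas are closed under universal
quantification only over $Q$. We have not determined the third-order
consequences of CETCS.}
\end{remarks}

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item P. Aczel (1978). The type theoretic interpretation of constructive set
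theory. In {\em Logic Colloquium '77}, North-Holland, 55--66.
\item M. Beeson (1979). Goodman's theorem and beyond. {\em Pacific J. Math.}
84, 1--16.
\item M. Beeson (1980). Extensionality and choice in constructive
mathematics. {\em Pacific J. Math.} 88, 1--28.
\item B. van den Berg and L. van Slooten (2018). Arithmetical conservation
results. {\em Indag. Math.} 29, 260--275.
\item E. Bishop (1967). {\em Foundations of Constructive Analysis}.
McGraw-Hill.
\item E. Bishop (1970). Mathematics as a numerical language. In
{\em Intuitionism and Proof Theory}, North-Holland, 53--71.
\item L. Cohen, S. Abreu Faro and R. Tate (2019). The effects of effects on
constructivism. {\em Electron. Notes Theor. Comput. Sci.} 347, 87--120.
\item H. Diener (2018). {\em Constructive Reverse Mathematics}.
arXiv:1804.05495.
\item H. Friedman (1977). Set theoretic foundations for constructive
analysis. {\em Ann. of Math.} 105, 1--28.
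\item E. Frittaion (2019). On Goodman realizability. {\em Notre Dame J.
Formal Logic} 60, 523--550.
\item N. Goodman (1976). The theory of the G\"odel functionals.
{\em J. Symbolic Logic} 41, 574--582.
\item N. Goodman (1978). Relativized realizability in intuitionistic
arithmetic of all finite types. {\em J. Symbolic Logic} 43, 23--44.
\item B. J\'onsson (1960). Homogeneous universal relational systems.
{\em Math. Scand.} 8, 137--142.
\item F. W. Lawvere (1964). An elementary theory of the category of sets.
{\em Proc. Nat. Acad. Sci. USA} 52, 1506--1511.
\item V. Lifschitz (1979). ${\rm CT}_0$ is stronger than ${\rm CT}_0!$.
{\em Proc. Amer. Math. Soc.} 73, 101--106.
\item J. van Oosten (1990). Lifschitz' realizability. {\em J. Symbolic Logic}
55, 805--821.
\item E. Palmgren (2012). Constructivist and structuralist foundations:
Bishop's and Lawvere's theories of sets. {\em Ann. Pure Appl. Logic} 163,
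1384--1399.
\item A. S. Troelstra, ed. (1973). {\em Metamathematical Investigation of
Intuitionistic Arithmetic and Analysis}. Lecture Notes in Mathematics 344,
Springer.
\item A. S. Troelstra and D. van Dalen (1988). {\em Constructivism in
Mathematics}, Vols. I and II. North-Holland.
\end{list}

\end{document}
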